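\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
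\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\MP}{\mathrm{MP}}

\title[The Moy--Prasad isomorphism for all reductive groups]{Dilatations over tame extensions and the Moy--Prasad isomorphism for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a canonical and functorial Moy--Prasad isomorphism, in the full range of depths, for every connected reductive group over a henselian discretely valued field with perfect residue field. The underlying filtration comes from dilatations over tame extensions. It differs from the filtration of Moy and Prasad only on wildly ramified tori, and it is the unique congruent filtration satisfying tame descent. A new filtration is needed: over every non-Archimedean local field, we give a semisimple group for which Yu's minimal congruent filtration has no equivariant Moy--Prasad isomorphism. As applications, we obtain multi-centered congruent isomorphisms and unrefined minimal $K$-types with no assumption on ramification.
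\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}\label{conv}

\begin{enumerate}
\item $F$ is a henselian discretely valued field with uniformizer $\pi$ and perfect residue field $\kappa$ of characteristic exponent $p$. The valuation $\omega$ on a separable closure satisfies $\omega(\pi)=1$, and it is used to index filtrations over all extensions. We write $K$ for the maximal unramified extension, $k$ for its residue field, and $K_d=K(\pi^{1/d})$ for $d$ prime to $p$. We put $F^t=\bigcup_d K_d$ and $\Lambda=\omega(F^{t\times})$. The group $\Lambda$ is dense in $\mathbb R$.

\item A \emph{tame extension} is a subextension $E$ of $F^t/F$ with finite ramification index. Its ring of integers is $\cO_E$. For $\rho\in\omega(E^\times)$, we denote by $\pi_\rho$ an element of $E$ of valuation $\rho$.

\item Models are affine and of finite type unless stated otherwise. We use the \emph{extension principle} \cite[1.7]{BT84}: if $\cX,\cX'$ are smooth affine $\cO_E$-schemes, a morphism of generic fibers that maps $\cX(\cO_{EK})$ into $\cX'(\cO_{EK})$ extends uniquely to $\cX\to\cX'$.

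\item For a connected reductive $F$-group $G$ with Lie algebra $\fg$, the reduced building over $E$ is $\cB(G,E)$. We use the canonical inclusions of buildings for tame extensions \cite[4.2.24, 5.1]{BT84}. For $x\in\cB(G,F)$, let $P_x$ be the group of $g\in G(F^t)$ that fix $x$ and satisfy $\omega(\chi(g))=0$ for all geometric characters $\chi$ of $G$. For every tame $E$, the group $P_x\cap G(EK)$ is the group of $\cO_{EK}$-points of a smooth model $\cG_{x,E}$ of $G_E$, whose identity component is the parahoric group scheme \cite[4.6, 5.1]{BT84}. The parahoric subgroup is $G(E)_{x,0}$. For a torus $T$ we get the finite type N\'eron model $\cT_E$, and we write $T(E)_0=\cT_E^0(\cO_E)$.

\item A torus is \emph{induced} if it is $\Res_{D/F}\Gm$ for an \'etale algebra $D$. It is \emph{weakly induced} if it becomes induced over a tame extension. The group $G_K$ is quasi-split, so the centralizer of a maximal $K$-split torus is a maximal torus. We call it a \emph{minimal Levi torus} of $G_K$.

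\item For a decreasing filtration $X_r$, we put $X_{r+}=\bigcup_{s>r}X_s$ and $\gr_rX=X_r/X_{r+}$. The filtration is \emph{left continuous} if $X_r=\bigcap_{s<r}X_s$.
\end{enumerate}

\subsection{Motivation and goals}\label{motiv}

Moy and Prasad \cite{MP94,MP96} filtered parahoric subgroups and their Lie algebras by real numbers. Their theory rests on isomorphisms
\begin{equation}\label{MPiso}
G(F)_{x,r}/G(F)_{x,s}\cong \fg(F)_{x,r}/\fg(F)_{x,s}\qquad(0<r\le s\le 2r).
\end{equation}
These turn characters of compact open subgroups into cosets in $\fg^*$. To relate the intertwining of characters to coadjoint orbits, the isomorphisms must commute with conjugation.

The filtration is generated by filtrations on root groups and on a minimal Levi torus $T$. The difficulty lies in the torus. For $r>0$, Moy and Prasad take
\[
T(K)^{\MP}_r=\{t\in T(K)_0\mid \omega(\chi(t)-1)\ge r\text{ for all characters }\chi\},
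\]
and they define lattices in the Lie algebra by $\omega(d\chi(Z))\ge r$. Yu observed that this filtration is pathological for wild tori \cite[\S0.4, \S4.6]{Yu15}. For instance, let $T$ be the norm one torus of a cyclic extension $L/F$ of degree $p$, with generator $\sigma$ and ramification break $b\ge2$. The elements of $T(K)_0$ are the $\sigma z/z$ with $z$ a unit, so the groups have no jump in $(0,(b+1)/p)$. But $(\sigma-1)\pi_L^{-1}$ gives a jump of the lattices at $(b-1)/p$.

Yu therefore introduced the \emph{minimal congruent filtration} \cite[\S5]{Yu15}; see also \cite[\S B.10]{KP23} and \cite[\S2.3]{Mi25}. For $0<r<1$, let $A^r$ be the subgroup of the special fiber of $\cT^0_F$ generated by the images of $R(K)^{\MP}_r$, for all $K$-morphisms $R\to T$ with $R$ induced. It is smooth, connected and unipotent. The model $\cT^{\mc}_r$ is the dilatation of $\cT^{\mc}_0=\cT_F^0$ along $A^r$, and $\cT^{\mc}_{r+n}$ is the $n$-th congruence model of $\cT_r^{\mc}$ for $0\le r<1$. Taking points and Lie algebras, and adding the root groups, gives $G(F)^{\mc}_{x,r}$ and $\fg(F)^{\mc}_{x,r}$.

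The isomorphism \eqref{MPiso} is known when $T$ is weakly induced \cite[\S13.5]{KP23}, and recent work that uses it keeps this hypothesis, e.g.\ \cite{Pe26}. For general $T$, the available tool is the congruent isomorphism for dilatations \cite[\S2.8]{Yu15}, \cite[Theorem 4.3]{MRR23}. It applies to the minimal congruent filtration when, for example, $n\le r\le s\le 2n$ for an integer $n$. It gives nothing for $r<1$. Mayeux \cite{Ma23} extended the congruent isomorphism to multi-centered dilatations. He related them to the groups in Yu's construction of supercuspidal representations, for split groups, special points and integral depths.

This leaves two questions. Does \eqref{MPiso} hold equivariantly for the minimal congruent filtration? If not, is there a filtration for which it holds for all groups, points and depths? We show that the first answer is no and the second is yes.

\subsection{From integral depths to real depths}

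A depth $\rho\in\Lambda_{>0}$ becomes integral over a suitable tame Galois extension $E$. So one can dilate $\cG_{x,E}$ along its unit section to level $\rho$, apply the congruent isomorphism over $E$, and take Galois invariants. The extension $E$ is not required to split $G$, or to simplify it in any way. Since $\Lambda$ is dense, the remaining depths are reached by a limit.

This idea has two sources. For tamely ramified groups, Reeder and Yu \cite[\S4]{RY14} describe Moy--Prasad quotients through congruence subgroups over a tame extension. For abelian varieties, Edixhoven \cite{Ed92} filtered the special fiber of the N\'eron model in the same way and computed the graded pieces; Halle and Nicaise \cite[\S4]{HN11} extended this to semi-abelian varieties. For a torus and $\rho\in\Lambda\cap(0,1)$, the image of our group in the special fiber is Edixhoven's subgroup. To our knowledge, this filtration has not been used in Moy--Prasad theory. To use it, we prove that it is left continuous for every torus, and that the construction returns the Bruhat--Tits filtration on every root group.

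\subsection{Results}

\begin{thm}\label{mainA}
Let $G$ be a connected reductive $F$-group and let $x\in\cB(G,F)$. For every tame extension $E$, there are left continuous filtrations $G(E)_{x,r}$ $(r>0)$ and $\fg(E)_{x,r}$ $(r\in\mathbb R)$, with discrete sets of jumps, such that the following assertions hold.
\begin{enumerate}
\item For $0<r\le s\le 2r$, there is a canonical isomorphism of groups
\[
\ell_x\colon G(F)_{x,r}/G(F)_{x,s}\xrightarrow{\ \sim\ }\fg(F)_{x,r}/\fg(F)_{x,s}.
\]
\item One has $[G(F)_{x,r},G(F)_{x,s}]\subset G(F)_{x,r+s}$, and $\ell_x$ induces an isomorphism of graded Lie rings in positive degrees.
\item The filtrations and $\ell_x$ are functorial for homomorphisms $G\to G'$ that map $P_x$ into $P_{x'}$. This includes conjugations, central isogenies and all homomorphisms of tori.
\item (Tame descent) One has $G(E')_{x,r}\cap G(E)=G(E)_{x,r}$ for $E\subset E'$, and likewise for $\fg$, compatibly with $\ell_x$.
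\item If $r\in\omega(E^\times)$ is positive, then $G(E)_{x,r}$ is the kernel of $\cG_{x,E}(\cO_E)\to\cG_{x,E}(\cO_E/\pi_r)$.
\item For $r>0$, there is a smooth model $\cG_{x,r}$ of $G$ with connected fibers, with $\cO_K$-points $G(K)_{x,r}$ and Lie algebra $\fg(F)_{x,r}$. The model $\cG_{x,r+1}$ is the dilatation of $\cG_{x,r}$ along the unit of its special fiber.
\item On root groups the filtration is that of Moy and Prasad. One has
\[
G(F)^{\mc}_{x,r}\subset G(F)_{x,r}\subset G(F)^{\MP}_{x,r}\quad\text{and}\quad G(F)_{x,0+}=G(F)^{\MP}_{x,0+}.
\]
If the minimal Levi tori of $G_K$ are weakly induced, then $G(F)_{x,r}=G(F)^{\MP}_{x,r}$.
\end{enumerate}
It is the only family of left continuous filtrations of the groups $G(E)$ satisfying (4) and (5). \textup{(\ref{real}, \ref{cont}, \ref{factor}, \S\ref{proofA})}
\end{thm}

The second result shows that the minimal congruent filtration cannot be used instead.

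\begin{thm}\label{mainB}
Let $F$ be any non-Archimedean local field. There are a quasi-split semisimple $F$-group $G$, a point $x\in\cB(G,F)$ and $r\in(0,1)$ such that
\[
G(F)^{\mc}_{x,r}/G(F)^{\mc}_{x,r+}\quad\text{and}\quad \fg(F)^{\mc}_{x,r}/\fg(F)^{\mc}_{x,r+}
\]
are not isomorphic as $G(F)_{x,0}$-modules. \textup{(\S\ref{proofB})}
\end{thm}

We give two applications of Theorem \ref{mainA}. The first concerns Yu's groups $G^0(F)_{x,r_0}\cdots G^n(F)_{x,r_n}$ attached to a tame twisted Levi sequence. We obtain their congruent isomorphism for arbitrary $G$, $x$ and real depths (Theorem \ref{multi}). The second is the Moy--Prasad theorem on unrefined minimal $K$-types. The terminology is recalled in Section \ref{types}.

\begin{thm}\label{mainC}
Let $G$ be any connected reductive group over a non-Archimedean local field $F$, and let $V$ be an irreducible smooth complex representation of $G(F)$.
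\begin{enumerate}
\item There is a smallest $r\ge0$, denoted $\dep V$, such that $V^{G(F)_{x,r+}}\neq0$ for some $x$.
\item If $r=\dep V>0$, then for every $x$, every character of $G(F)_{x,r}/G(F)_{x,r+}$ occurring in $V$ is nondegenerate.
\item Every nondegenerate character of positive depth occurring in $V$ has depth $\dep V$, and any two of them are associate. \textup{(\S\ref{proofC})}
\end{enumerate}
\end{thm}

\begin{rmk}
We do not prove that $\dep V$ is rational. For a torus, this is a question about the rationality of Edixhoven's jumps; see \cite{OV26} for recent work on these jumps. Our arguments do not need it.
\end{rmk}

\subsection{Structure of the paper}
Section \ref{dil} studies dilatations in towers of tame extensions. Section \ref{tori} treats tori, and Section \ref{red} treats reductive groups. Sections \ref{multisec} and \ref{types} contain the applications. Section \ref{counter} proves Theorem \ref{mainB}.

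\section{Dilatations over tame extensions}\label{dil}

\subsection{Congruent isomorphisms}
Let $E$ be a tame extension, and let $\cX$ be a smooth affine $\cO_E$-scheme with a section $e$ defined by an ideal $I$. Put $\Lie\cX=\Hom(I/I^2,\cO_E)$, and $\Lie_\rho\cX=\pi_\rho\Lie\cX$ for $\rho\in\omega(E^\times)$. For $\rho>0$, consider the dilatation
\[
\Bl^\rho\cX=\Spec\Big(\cO_E[\cX]\Big[\frac{I}{\pi_\rho}\Big]\Big).
\]
It is smooth and has Lie algebra $\Lie_\rho\cX$. Its set of $\cO_E$-points is the set $\Gamma_\rho(\cX)$ of points congruent to $e$ modulo $\pi_\rho$. One has $\Bl^{\rho'}\Bl^\rho\cX=\Bl^{\rho+\rho'}\cX$. If $\cX$ is a group scheme with unit $e$, then $\Bl^\rho\cX$ is a group scheme whose special fiber is canonically a vector group. See \cite{MRR23,Ma23} and \cite[\S2.8]{Yu15}.

A point $g\in\Gamma_\rho(\cX)$ maps $I$ into $\pi_\rho\cO_E$ and $I^2$ into $\pi_{2\rho}\cO_E$. So it defines
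\[
\ell_\rho(g)\in\Hom(I/I^2,\pi_\rho\cO_E/\pi_{2\rho}\cO_E)=\Lie_\rho\cX/\Lie_{2\rho}\cX .
\]
The following fact is the congruent isomorphism of these references, in the form we need.

\begin{fact}\label{congr}
Let $\rho,\rho'\in\omega(E^\times)$ be positive.
\begin{enumerate}
\item The map $\ell_\rho$ is surjective. It commutes with pointed morphisms and with base change. If $\rho'\ge\rho$, then $\ell_{\rho'}$ lifts the restriction of $\ell_\rho$.
\item If $\rho\le\rho'\le2\rho$, then $\Gamma_{\rho'}(\cX)$ is the preimage of $\Lie_{\rho'}\cX$ under $\ell_\rho$.
\item If $\cX$ is a group scheme, then $\ell_\rho$ is a homomorphism. For $g\in\Gamma_\rho(\cX)$ and $h\in\Gamma_{\rho'}(\cX)$, one has $[g,h]\in\Gamma_{\rho+\rho'}(\cX)$ and
\[
\ell_{\rho+\rho'}([g,h])\equiv[\ell_\rho(g),\ell_{\rho'}(h)]\mod \Lie_{\rho+\rho'+\min(\rho,\rho')}\cX .
\]
\end{enumerate}
\end{fact}

\begin{proof}
The target of $\ell_\rho$ is the set of points of $\cX(\cO_E/\pi_{2\rho})$ lifting $e$ modulo $\pi_\rho$. So surjectivity is Hensel's lemma. The rest of (1) and (2) is immediate. For $f\in I$, the comultiplication of $f$ lies in $f\otimes1+1\otimes f+I\otimes I$, so $\ell_\rho$ is a homomorphism. The commutator morphism is trivial on both axes, so it pulls $I$ back into $I\otimes I$. The induced map $I/I^2\to I/I^2\otimes I/I^2$ is dual to the bracket. Evaluating at $(g,h)$ gives (3).
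\end{proof}

\subsection{Tame systems of models}
Let $E'/E$ be a finite Galois extension of tame extensions, with group $\Theta$. The ring $\cO_{E'}$ contains an element of trace $1$. Hence
\begin{equation}\label{H1}
H^1(\Theta,M)=0\quad\text{for every $\cO_{E'}$-module $M$ with a semilinear $\Theta$-action.}
\end{equation}
The next fact is due to Edixhoven \cite[\S3]{Ed92}.

\begin{fact}\label{fixed}
Let $\cX$ be a smooth affine $\cO_{E'}$-group scheme with a semilinear $\Theta$-action. The functor $\cX^\Theta\colon A\mapsto\cX(A\otimes_{\cO_E}\cO_{E'})^\Theta$ is a smooth closed subgroup scheme of $\Res_{\cO_{E'}/\cO_E}\cX$, with Lie algebra $(\Lie\cX)^\Theta$.
\end{fact}

\begin{proof}
Only smoothness needs a proof. Let $J\subset A$ be an ideal of square zero. The map $\cX(A\otimes\cO_{E'})\to\cX(A/J\otimes\cO_{E'})$ is surjective with kernel $\Lie\cX\otimes_{\cO_E}J$. By \eqref{H1}, it is surjective on invariants.
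\end{proof}

\begin{dfn}
Let $G$ be a smooth affine $F$-group. A \emph{tame system} for $G$ is a $\Gal(F^t/F)$-stable subgroup $P\subset G(F^t)$ such that, for every tame $E$, there is a smooth model $\cG_E$ of $G_E$ with $\cG_E(\cO_{EK})=P\cap G(EK)$.
\end{dfn}

The groups $P_x$ of \S\ref{conv} are tame systems. We fix a tame system $P$ until the end of this section.

\begin{lem}\label{coherent}
Let $E\subset E'$ be tame extensions and let $\rho\in\omega(E^\times)$. Then $\Lie_\rho\cG_E=\fg(E)\cap\Lie_\rho\cG_{E'}$. If $\rho>0$, then $\Gamma_\rho(\cG_E)=G(E)\cap\Gamma_\rho(\cG_{E'})$, compatibly with $\ell_\rho$.
\end{lem}

\begin{proof}
If $E'/E$ is unramified, then $\cG_{E'}$ is the base change of $\cG_E$. So we may assume that $E'/E$ is finite and Galois, with group $\Theta$. By the extension principle, $\Theta$ acts on $\cG_{E'}$. The smooth models $\cG_E$ and $\cG_{E'}^\Theta$ have the same $\cO_{EK}$-points, so they are equal. This gives the assertion on Lie algebras. It also shows that $\cG_E(\cO_E/\pi_\rho)\to\cG_{E'}(\cO_{E'}/\pi_\rho)$ is injective, which gives the assertion on groups. For the compatibility, apply Fact \ref{congr}(1) to $\cG_E\otimes\cO_{E'}\to\cG_{E'}$.
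\end{proof}

\begin{dfn}\label{defrho}
Let $E$ be tame and let $\rho\in\Lambda$. Choose a tame $E'\supset E$ with $\rho\in\omega(E'^\times)$, and put
\[
\fg(E)_\rho=\fg(E)\cap\Lie_\rho\cG_{E'},\qquad G(E)_\rho=G(E)\cap\Gamma_\rho(\cG_{E'})\quad(\text{for }\rho>0).
\]
By Lemma \ref{coherent}, these do not depend on $E'$.
\end{dfn}

We state the next results over $F$. They apply over any tame extension, with $\pi$ replaced by a uniformizer of that extension.

\begin{prop}\label{rational}
Let $\rho\in\Lambda$ be positive.
\begin{enumerate}
\item There is a smooth model $\cG_\rho$ of $G$ with $\cG_\rho(\cO_K)=G(K)_\rho$, $\Lie\cG_\rho=\fg(F)_\rho$ and $\Lie\cG_\rho\otimes\cO_K=\fg(K)_\rho$. Its special fiber is connected and unipotent, and $\cG_{\rho+1}=\Bl^1\cG_\rho$.
\item For $\rho'\in\Lambda$ with $\rho\le\rho'\le2\rho$, the map $\ell_\rho$ induces an isomorphism
\[
G(F)_\rho/G(F)_{\rho'}\cong\fg(F)_\rho/\fg(F)_{\rho'}.
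\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite tame Galois extension $E/F$, with group $\Theta$, whose value group contains $\rho$ and $\rho'$. Put $\cX=\Bl^\rho\cG_E$ and $\cG_\rho=\cX^\Theta$.

(1) By Fact \ref{fixed}, $\cG_\rho$ is smooth and has the stated points and Lie algebra. It is closed in $\Res_{\cO_E/\cO_F}\cX$, so its first congruence subgroup over $\cO_K$ is $G(K)_{\rho+1}$. Hence $\cG_{\rho+1}=\Bl^1\cG_\rho$. To study the special fiber, we may assume $F=K$. The special fiber of $\Res_{\cO_E/\cO_K}\cX$ is filtered by the kernels of reduction modulo the powers of the maximal ideal of $\cO_E$. The quotients are vector groups on which $\Theta$ acts linearly. By \eqref{H1}, taking invariants is exact on this filtration. So the special fiber of $\cG_\rho$ is an iterated extension of vector groups.

(2) Write $\Gamma_\tau=\Gamma_\tau(\cG_E)$. Fact \ref{congr} and \eqref{H1} give
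\[
(\Gamma_\rho/\Gamma_{\rho'})^\Theta\cong(\Lie_\rho\cG_E/\Lie_{\rho'}\cG_E)^\Theta=\fg(F)_\rho/\fg(F)_{\rho'}.
\]
It remains to show that $\Gamma_\rho^\Theta\to(\Gamma_\rho/\Gamma_{\rho'})^\Theta$ is surjective. Choose a positive integer $n\ge\rho'-\rho$. The quotient of two consecutive groups $\Gamma_\tau$ is a semilinear module, by Fact \ref{congr}. So, by \eqref{H1}, an invariant class lifts step by step to
\[
(\Gamma_\rho/\Gamma_{\rho+n})^\Theta=\cX(\cO_E/\pi^n)^\Theta=\cG_\rho(\cO_F/\pi^n).
\]
Since $\cG_\rho$ is smooth, it then lifts to $\cG_\rho(\cO_F)=\Gamma_\rho^\Theta$.
\end{proof}

\subsection{Real depths}

\begin{dfn}\label{defr}
For real $r$, put $\fg(E)_r=\bigcap_{\rho\le r}\fg(E)_\rho$. For $r>0$, put $G(E)_r=\bigcap_{0<\rho\le r}G(E)_\rho$. Here $\rho$ runs over $\Lambda$. We say that $P$ is \emph{continuous} if $\fg(E)_\rho=\bigcap_{\rho'<\rho}\fg(E)_{\rho'}$ for all tame $E$ and all $\rho\in\Lambda$.
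\end{dfn}

\begin{prop}\label{real}
Assume that $P$ is continuous and $G$ is connected. Then the filtrations of Definition \ref{defr} are left continuous and have discrete sets of jumps. They satisfy assertions (1)--(6) of Theorem \ref{mainA}, with $P$ in place of $P_x$.
\end{prop}

\begin{proof}
The lattices $\fg(F)_\rho$ decrease and satisfy $\fg(F)_{\rho+1}=\pi\fg(F)_\rho$. So they take finitely many values on each bounded interval. By Proposition \ref{rational}(2) over $K$, the group $G(K)_\rho$ is constant on every interval of $\Lambda_{>0}$ on which the lattice is constant. By the extension principle, so is $\cG_\rho$. Together with continuity, this shows that for each $r>0$ the objects $\fg(F)_\rho$, $G(F)_\rho$ and $\cG_\rho$ are constant for $\rho\in\Lambda\cap(r-\varepsilon,r]$, if $\varepsilon$ is small. We get left continuity and discreteness. Putting $\cG_r=\cG_\rho$ for such $\rho$ gives (6).

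Given $0<r\le s\le2r$, we can choose $\rho\le r$ and $\rho'\le s$ in $\Lambda$, arbitrarily close to $r$ and $s$, with $\rho\le\rho'\le2\rho$. Then (1) is Proposition \ref{rational}(2). The isomorphism is independent of the choices by Fact \ref{congr}(1). In the same way, (2) follows from Fact \ref{congr}(3). A homomorphism that respects tame systems extends to all the models $\cG_E$, so Fact \ref{congr}(1) gives (3). Assertions (4) and (5) follow from the definitions and Lemma \ref{coherent}.
\end{proof}

\section{Tori}\label{tori}

Let $T$ be an $F$-torus with Lie algebra $\ft$. We use the tame system given by the N\'eron models $\cT_E$.

\subsection{Continuity}
We need the following properties of the N\'eron model $\cT^{\mathrm{lft}}$ of $T_K$ that is locally of finite type \cite[\S10.1, Propositions 3 and 6]{BLR90}. It is covered by the affine open subschemes $g\cT_K^0$ with $g\in T(K)$. Moreover $\cT^{\mathrm{lft}}(A)=T(A[1/\pi])$ for every discrete valuation ring $A\supset\cO_K$ with uniformizer $\pi$. (The residue extension is automatically separable.)

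\begin{thm}\label{cont}
The tame system of a torus is continuous.
\end{thm}

\begin{proof}
We may enlarge $E$ so that it contains $K$ and $\pi_\rho$, and then divide by $\pi_\rho$. After renaming the base field, we must prove the following assertion: if $v\in\ft(K)$ satisfies $\pi^{1/m}v\in\Lie\cT_{K_m}$ for all $m$ prime to $p$, then $v\in\Lie\cT_K$. We will construct formal curves tangent to $v$ whose denominators become smaller as $m$ grows, and pass to a limit.

By smoothness, there is $\gamma_m\in\cT_{K_m}(\cO_{K_m}[[s]])$ with $\gamma_m(0)=1$ and tangent vector $\pi^{1/m}v/m$. Let $L/K$ be a finite Galois extension splitting $T$. By the extension principle, every character $\chi$ of $T$ defines a morphism $\cT_{K_m}\to\Res_{\cO_{LK_m}/\cO_{K_m}}\Gm$. So $\chi(\gamma_m)$ has integral coefficients. Substitute $s=\pi^{-1/m}t$ and take the product of the $\Gal(K_m/K)$-conjugates. We obtain $\delta_m\in T(K[[t]])$ with $\delta_m(0)=1$ and tangent vector $v$. For every $\chi$, the coefficient of $t^i$ in $\chi(\delta_m)$ has valuation at least $-i/m$.

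Every $f\in K[T]$ is an $L$-linear combination of characters. Writing $f(\delta_m)=\sum_ic_{i,m}(f)t^i$, we deduce that there is a constant $C_f$ such that
\begin{equation}\label{bound}
\omega(c_{i,m}(f))\ge -C_f\qquad\text{whenever } m\ge i.
\end{equation}

Fix a nonprincipal ultrafilter on the set of integers $m$ prime to $p$. Let $\cO^*$ be the quotient of the ultrapower of $\cO_K$ by the intersection of the ideals $(\pi^n)$. It is a discrete valuation ring containing $\cO_K$, with uniformizer $\pi$. A sequence in $K$ with valuation bounded below defines an element of $\cO^*[1/\pi]$. Put $B=\cO^*[[t]]$. By \eqref{bound}, the formula
\[
f\longmapsto\sum_i\big(c_{i,m}(f)\big)_m\,t^i
\]
defines a homomorphism of $K$-algebras $K[T]\to B[1/\pi]$. This is a point $\delta\in T(B[1/\pi])$ with $\delta(0)=1$ and tangent vector $v$.

The local ring $B_{(\pi)}$ is a discrete valuation ring with uniformizer $\pi$. So $g^{-1}\delta\in\cT_K^0(B_{(\pi)})$ for some $g\in T(K)$. Since $\cT_K^0$ is affine and $B=B_{(\pi)}\cap B[1/\pi]$, we get $g^{-1}\delta\in\cT^0_K(B)$. Setting $t=0$ gives $g\in\cT_K^0(\cO^*)$, hence $\delta\in\cT_K^0(B)$. Therefore
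\[
v\in(\Lie\cT_K\otimes\cO^*)\cap\ft(K)=\Lie\cT_K .\qedhere
\]
\end{proof}

\subsection{Comparison with other filtrations}
The following fact is well known.

\begin{fact}\label{norm}
Let $L/K$ be a finite Galois extension splitting $T$, and put $R=\Res_{L/K}T_L$. The norm $N\colon R\to T_K$ induces a surjection between the special fibers of the connected N\'eron models.
\end{fact}

\begin{proof}
The kernel of $N$ is a torus and $K$ has dimension at most one, so $R(K)\to T(K)$ is surjective. As $R(K)/R(K)_0$ is finitely generated, so is $T(K)_0/N(R(K)_0)$. The cokernel on special fibers is thus a smooth connected commutative affine group whose group of $k$-points is finitely generated. Such a group is trivial.
\end{proof}

\begin{prop}\label{compare}
For $r>0$, one has $T(K)_r^{\mc}\subset T(K)_r\subset T(K)_r^{\MP}$. The second inclusion is an equality if $T$ is weakly induced. In all cases $T(K)_{0+}=T(K)^{\MP}_{0+}$.
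\end{prop}

\begin{proof}
We have $T(K)_r\subset T(K)_0$ because $\cT_r$ has connected fibers. If $T_E=\Res_{D/E}\Gm$, then $\cT_E=\Res_{\cO_D/\cO_E}\Gm$ and $\Gamma_\rho(\cT_E)=1+\pi_\rho\cO_D$. This proves the weakly induced case. In general $T$ embeds in an induced torus, and functoriality gives $T(K)_r\subset T(K)_r^{\MP}$.

For $r<1$, functoriality gives $T(K)^{\mc}_r\subset T(K)_r$, hence a morphism $\cT^{\mc}_r\to\cT_r$. Passing to congruence subgroups gives the first inclusion for all non-integral $r$. For integral $r$ it is an equality.

Let $S$ be the maximal split subtorus of $T_K$. For $R$ as in Fact \ref{norm}, the group $R(K)_0$ is generated by $R(K)_{0+}$ and the bounded points of the maximal split subtorus of $R$. So $T(K)_0=S(K)_0\,T(K)_{0+}$. Every character of $S$ extends to $T$, so $S(K)_0\cap T(K)^{\MP}_{0+}=S(K)_{0+}\subset T(K)_{0+}$. The last assertion follows.
\end{proof}

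\section{Reductive groups}\label{red}

Let $G$ be a connected reductive $F$-group and let $x\in\cB(G,F)$. We denote by $G(E)_{x,r}$ and $\fg(E)_{x,r}$ the filtrations attached to $P_x$. Choose a maximal $K$-split torus $S$ whose apartment contains $x$. Let $T$ be its centralizer and $\Phi$ its root system, with a choice of positive roots.

\subsection{Root groups}
We use the coordinates of \cite[4.1--4.3]{BT84}. A Chevalley--Steinberg system defines an origin $x_0$ in the apartment, and it defines the same origin over each $K_d$ \cite[4.2.24]{BT84}. Let $\varphi_{x,a}$ be the valuation of the root group $U_a$ at $x$, and put $U_{a,x,r}=\{u\mid\varphi_{x,a}(u)\ge r\}$. Let $a\in\Phi$ be non-divisible, and put $c=a(x-x_0)$ and $\fu_a=\Lie U_a$. We define an isomorphism of pointed $K$-schemes $\epsilon_a\colon\fu_a\to U_a$, and a function $\nu_{a,x}$ on $\fu_a$.

If $2a\notin\Phi$, then $U_a=\Res_{L/K}\mathbb G_a$ and $\varphi_{x,a}(u)=\omega(u)+c$. We put $\epsilon_a(u)=u$ and $\nu_{a,x}(u)=\omega(u)+c$.

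If $2a\in\Phi$, there is a separable quadratic extension $L/L'$ of finite separable extensions of $K$ such that
\[
U_a(K)=\{(u,v)\in L^2\mid v+\bar v=u\bar u\},\quad \varphi_{x,a}(u,v)=\tfrac12\omega(v)+c,\quad\varphi_{x,2a}(0,v)=\omega(v)+2c .
\]
Choose $\lambda\in L$ of maximal valuation subject to $\lambda+\bar\lambda=1$, taking $\lambda=1/2$ if $p\ne2$. We have $\fu_a=\{(u,w)\in L^2\mid w+\bar w=0\}$, and we put
\[
\epsilon_a(u,w)=(u,w+\lambda u\bar u),\qquad \nu_{a,x}(u,w)=\min\big(\omega(u)+\tfrac12\omega(\lambda)+c,\ \omega(w)+2c\big).
\]
The maximality of $\omega(\lambda)$ gives $\omega(w+\lambda u\bar u)=\min(\omega(w),\omega(\lambda u\bar u))$.

In both cases $\epsilon_a$ is independent of $x$, its differential is the identity, and
\begin{equation}\label{rootgp}
U_{a,x,r}\,U_{2a,x,r}=\epsilon_a(\{\nu_{a,x}\ge r\})\qquad(r\ge0).
\end{equation}
Here $U_{2a}$ is trivial if $2a\notin\Phi$. The left-hand side is the root group factor of the Moy--Prasad filtration. We extend $\nu_{a,x}$ to $\fu_a\otimes K_d$ by the same formulas, where $\omega$ on $L\otimes_KK_d$ means the minimum over the factors.

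Over $K_d$, the scheme $U_a$ is the product of the root groups $U_b$, for the non-divisible $K_d$-roots $b$ restricting to $a$ or $2a$. Let $\cU_b$ be the smooth model of $U_b$ with points $U_{b,x,0}$.

\begin{lem}\label{rootlem}
The map $\epsilon_a$ identifies $\prod_b\cU_b$ with the affine space attached to the lattice $\{\nu_{a,x}\ge0\}\subset\fu_a\otimes K_d$.
\end{lem}

\begin{proof}
By the extension principle, it is enough to compare $\cO_{K_d}$-points. If $2a\notin\Phi$, the $U_b$ are the factors of $L\otimes K_d$ and the assertion is clear. Otherwise, we consider separately each factor $M'$ of $L'\otimes K_d$, and we put $M=L\otimes_{L'}M'$.

Assume that $M$ is a field. Its degree over $L$ is prime to $p$. The map $[M:L]^{-1}\Tr_{M/L}$ does not decrease valuations and preserves the equation $\lambda+\bar\lambda=1$. So $\lambda$ still has maximal valuation in $M$, and we apply \eqref{rootgp} over $K_d$ with $r=0$.

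Assume that $M=M'\times M'$. Then $L/L'$ is tame, so $p\neq2$ and $\lambda=1/2$. The factor is the upper unipotent group of $\SL_3$, with entries $u_1,u_2,v_1$ up to sign. The product of the three groups $U_{b,x,0}$ is given by $\omega(u_i)+c\ge0$ and $\omega(v_1)+2c\ge0$. These conditions are unchanged when $v_1$ is replaced by $w_1=v_1-u_1u_2/2$.
\end{proof}

\begin{prop}\label{factor}
The system $P_x$ is continuous. With $a$ running over the non-divisible roots, one has
\[
\fg(K)_{x,r}=\ft(K)_r\oplus\bigoplus_a\{Z_a\in\fu_a\mid\nu_{a,x}(Z_a)\ge r\}.
\]
For $r>0$, the group $G(K)_{x,r}$ consists of the elements
\[
g=\prod_{a<0}\epsilon_a(Z_a)\cdot t\cdot\prod_{a>0}\epsilon_a(Z_a),\qquad t\in T(K)_r,\quad\nu_{a,x}(Z_a)\ge r,
\]
with the products taken in a fixed order. Moreover $\ell_x(g)\equiv\ell(t)+\sum_aZ_a$ modulo $\fg(K)_{x,2r}$.
\end{prop}

\begin{proof}
Let $\rho\in\Lambda$, and choose $d$ with $d\rho\in\bZ$. The product map
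\[
\prod_{b<0}\cU_b\times\cT^0_{K_d}\times\prod_{b>0}\cU_b\longrightarrow\cG_{x,K_d}
\]
is an open immersion containing the unit section, for any order on the negative and on the positive roots \cite[3.8, 4.6]{BT84}. So $\Gamma_\rho$, $\Lie_\rho$ and $\ell_\rho$ can be computed on the source. Group the factors according to $a$ and apply Lemma \ref{rootlem}. On the affine space of a lattice, $\Gamma_\rho$ is $\pi_\rho$ times the lattice, and $\ell_\rho$ is induced by the identity. An element of the big cell is $K$-rational if and only if its components in $T$ and in the $U_a$ are. This proves the formulas for $r=\rho$.

Each summand of $\fg(K)_{x,\rho}$ is left continuous in $\rho$; for $\ft$ this is Theorem \ref{cont}. The same holds with $K$ replaced by any $K_d$. So $P_x$ is continuous, and the formulas extend to all real $r$.
\end{proof}

\subsection{Proof of Theorem \ref{mainA}}\label{proofA}
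Assertions (1)--(6) follow from Propositions \ref{real} and \ref{factor}. The three filtrations in (7) are generated over $K$ by the same groups \eqref{rootgp} and by the respective filtrations of $T$. So (7) follows from Proposition \ref{compare}. Finally, (4) and (5) force the formula of Definition \ref{defrho} for $r\in\Lambda$. Left continuity then determines the groups for all $r>0$. \qed

\section{Multi-centered congruent isomorphisms}\label{multisec}

Let $G^0\subset\dots\subset G^n=G$ be $F$-subgroups that become Levi subgroups over some $K_d$. We do not assume that $G$ splits over a tame extension. Assume, as in \cite{Yu01}, that $x$ comes from the enlarged building of $G^0$ over $F$. Write $G^i_r=G^i(F)_{x,r}$ and $\fg^i_r=\fg^i(F)_{x,r}$. Proposition \ref{factor} over $K_d$, applied to a maximal split torus of $G^0$, and tame descent give
\begin{equation}\label{levi}
G^i_r=G^i(F)\cap G(F)_{x,r},\qquad\fg^i_r=\fg^i(F)\cap\fg(F)_{x,r},
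\end{equation}
compatibly with $\ell_x$. For $\vec r=(r_0,\dots,r_n)$ with $0<r_0\le\dots\le r_n$, put
\[
\vec G_{\vec r}=G^0_{r_0}G^1_{r_1}\cdots G^n_{r_n},\qquad\vec\fg_{\vec r}=\textstyle\sum_i\fg^i_{r_i}.
\]
The set $\vec G_{\vec r}$ is a group, since each factor normalizes the following ones. For split groups, special points and integral depths, these are the groups that Mayeux interprets as points of multi-centered dilatations \cite{Ma23}. The next statement is thus a version of his congruent isomorphism, and of \cite[Lemma 1.3]{Yu01}, for arbitrary reductive groups.

\begin{thm}\label{multi}
Let $\vec r$ and $\vec s$ be nondecreasing sequences with $0<r_i\le s_i\le r_i+r_0$. Then $g_0\cdots g_n\mapsto\sum_i\ell_x(g_i)$ defines an isomorphism of groups $\vec G_{\vec r}/\vec G_{\vec s}\cong\vec\fg_{\vec r}/\vec\fg_{\vec s}$.
\end{thm}

\begin{proof}
For $i\le j$, we have $[G^i_{r_i},G^j_{r_j}]\subset G^j_{r_i+r_j}\subset G^j_{s_j}$. So $\vec G_{\vec s}$ is normal with abelian quotient, and multiplication gives a surjective homomorphism
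\[
\textstyle\bigoplus_iG^i_{r_i}/G^i_{s_i}\longrightarrow\vec G_{\vec r}/\vec G_{\vec s}.
\]
Let $N$ be generated by the elements with $h$ in place $i-1$ and $h^{-1}$ in place $i$, for $h\in G^{i-1}_{r_i}$. It lies in the kernel. Conversely, suppose that $g_0\cdots g_n=h_0\cdots h_n$ with $h_i\in G^i_{s_i}$. Then $g_nh_n^{-1}\in G^{n-1}_{r_n}$ by \eqref{levi}. Modulo $N$, the class of $(g_i)$ is that of $(g_0,\dots,g_{n-1}g_nh_n^{-1},1)$, whose product is $h_0\cdots h_{n-1}$. By induction on $n$, the kernel is $N$. The same argument applies to the Lie algebras, and the isomorphism $\bigoplus_i\ell_x$ matches the generators of the two kernels.
\end{proof}

\section{Unrefined minimal $K$-types}\label{types}

In this section $F$ is a local field, and we omit it from the notation for the filtrations. We follow the strategy of \cite{MP94}. The description of degenerate cosets is adapted from \cite{AD02}.

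\subsection{Characters and cosets}
Fix a character $\psi$ of $F$ that is trivial on $\pi\cO_F$ and nontrivial on $\cO_F$. Put
\[
\fg^*_{x,-r}=\{X\in\fg^*\mid X(\fg_{x,r+})\subset\pi\cO_F\}.
\]
By left continuity, $\fg^*_{x,(-r)+}=\{X\mid X(\fg_{x,r})\subset\pi\cO_F\}$. For $r>0$, the characters of $G_{x,r}/G_{x,r+}$ are the
\[
\chi_X=\psi\circ X\circ\ell_x,\qquad X\in\fg^*_{x,-r}/\fg^*_{x,(-r)+}.
\]
By Theorem \ref{mainA}(3), this parametrization commutes with conjugation by $G(F)$.

An element $X\in\fg^*$ is \emph{nilpotent} if $\lim_{t\to0}\Ad^*(\mu(t))X=0$ for some $F$-cocharacter $\mu$. The character $\chi_X$ is \emph{nondegenerate of depth $r$} if its coset contains no nilpotent element. Two nondegenerate characters are \emph{associate} if they have the same depth and a $G(F)$-conjugate of one coset meets the other. In depth zero nothing changes, since $G_{x,0}$ and $G_{x,0+}$ are the usual groups.

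Let $x$ and $y$ lie in the apartment of a maximal $F$-split torus $S_0$. Choose the torus $S$ of Section \ref{red} so that it contains $S_0$ and its apartment contains that of $S_0$. Proposition \ref{factor} and duality give
\begin{equation}\label{shift}
\fg_{y,r}=\bigoplus_\alpha\fg_\alpha\cap\fg_{x,r-\alpha(y-x)},\qquad\fg^*_{y,r}=\bigoplus_\alpha\fg^*_\alpha\cap\fg^*_{x,r-\alpha(y-x)},
\end{equation}
where $\alpha$ runs over the weights of $S_0$. With $\eta=\max_\alpha|\alpha(y-x)|$, the same proposition gives
\begin{equation}\label{near}
G_{y,r+\eta}\subset G_{x,r}\qquad(r>0).
\end{equation}

The next proposition says that the isomorphisms at two different points agree.

\begin{prop}\label{twopoints}
Let $x,y\in\cB(G,F)$ and $r>0$. There is a surjective homomorphism
\[
j\colon G_{x,r}\cap G_{y,r}\longrightarrow(\fg_{x,r}\cap\fg_{y,r})/(\fg_{x,r+}\cap\fg_{y,r+})
\]
that lifts both $\ell_x$ modulo $\fg_{x,r+}$ and $\ell_y$ modulo $\fg_{y,r+}$.
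\end{prop}

\begin{proof}
For $s>0$, put $H_s=G(K)_{x,s}\cap G(K)_{y,s}$ and $\fh_s=\fg(K)_{x,s}\cap\fg(K)_{y,s}$. In Proposition \ref{factor}, the maps $\epsilon_a$ and the filtration of $T$ are the same for $x$ and $y$. So $g\mapsto\ell(t)+\sum Z_a$ is a surjection $j_s\colon H_s\to\fh_s/\fh_{s+}$ lifting $\ell_x$ and $\ell_y$. Its target injects into $\gr_s\fg(K)_x\times\gr_s\fg(K)_y$. Hence $j_s$ is a homomorphism with kernel $H_{s+}$, and it commutes with the Frobenius automorphism $\Fr$.

We let $j$ be the map induced by $j_r$ on $\Fr$-invariants. It remains to prove that $j$ is surjective. Lift an invariant class to $g\in H_r$. Then $g^{-1}\Fr(g)\in H_s$ for some $s>r$. The map $1-\Fr$ is surjective on $\fh_s/\fh_{s+}$. So we can multiply $g$ on the right by an element of $H_s$ to obtain $g^{-1}\Fr(g)\in H_{s+}$. We repeat this at the successive jumps. The resulting sequence converges over the completion of $K$ to a $\Fr$-invariant element. This element lies in $G(F)$ and lifts the given class.
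\end{proof}

\begin{lem}\label{degenerate}
For $X\in\fg^*_{x,-r}$, the following assertions are equivalent.
\begin{enumerate}
\item The coset $X+\fg^*_{x,(-r)+}$ contains a nilpotent element.
\item The coset meets $\fg^*_{y,(-r)+}$ for some $y\in\cB(G,F)$.
\item One has $X\in\fg^*_{z,(-r)+}$ for points $z$ arbitrarily close to $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). Let $X'$ be a nilpotent element of the coset, contracted by $\mu$. Choose $S_0$ containing the image of $\mu$, and a point $y_0$ in its apartment. All weights of $X'$ are positive on $\mu$. By \eqref{shift}, (2) holds with $y=y_0+n\mu$ for large $n$.

Assume (2). Take $X'$ in the intersection, and write $X'=\sum X_\alpha$ using an apartment containing $x$ and $y$. If $\alpha(y-x)\le0$, then $X_\alpha\in\fg^*_{x,(-r)+}$ by \eqref{shift}. The sum of the other components is nilpotent, which gives (1). Also by \eqref{shift}, $X'\in\fg^*_{z,(-r)+}$ for $z=x+\theta(y-x)$ with $0<\theta\le1$. For small $\theta$ we have $\fg^*_{x,(-r)+}\subset\fg^*_{z,(-r)+}$, which gives (3). Clearly (3) implies (2).
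\end{proof}

\subsection{Proof of Theorem \ref{mainC}}\label{proofC}
(1) Let $r$ be the infimum. Choose $(x_n,r_n)$ with $V^{G_{x_n,r_n+}}\ne0$ and $r_n\to r$. The group $G(F)$ acts cocompactly on the building, so we may assume that $x_n\to x$. For small $\varepsilon$ and large $n$, \eqref{near} gives
\[
G_{x,r+}=G_{x,r+2\varepsilon}\subset G_{x_n,r+\varepsilon}\subset G_{x_n,r_n+}.
\]
So $V^{G_{x,r+}}\neq0$.

(2) Suppose that a degenerate character $\chi_X$ of $G_{x,r}/G_{x,r+}$ occurs in $V$. By Lemma \ref{degenerate}, \eqref{near} and left continuity, there is $z$ with $X\in\fg^*_{z,(-r)+}$ and $G_{z,r}\subset G_{x,r}$. By Proposition \ref{twopoints}, $\chi_X$ is trivial on $G_{z,r}$. But $G_{z,r}=G_{z,r'+}$ for some $0\le r'<r$. This contradicts the minimality of $r$.

(3) Suppose that $V$ contains characters $\chi_X$ of $G_{x,r}$ and $\chi_Y$ of $G_{y,r}$, with $r>0$. The translates of a $\chi_X$-eigenvector span $V$. So one of them has nonzero projection on the $\chi_Y$-eigenspace. After conjugating $(x,X)$, the two characters therefore agree on $G_{x,r}\cap G_{y,r}$. By Proposition \ref{twopoints}, $X-Y$ maps $\fg_{x,r}\cap\fg_{y,r}$ into $\pi\cO_F$. Hence $X-Y\in\fg^*_{x,(-r)+}+\fg^*_{y,(-r)+}$, and the two cosets meet.

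Now let $\chi_X$ be nondegenerate. Clearly $r\ge\dep V$. If $r>\dep V$, we can take $Y=0$ for a suitable $y$, and this contradicts Lemma \ref{degenerate}. So $r=\dep V$, and the previous paragraph shows that any two nondegenerate characters are associate. \qed

\section{The minimal congruent filtration}\label{counter}

In this section $F$ is a local field. For a torus $T$ and $0<r<1$, we write $\gr^{\mc}_rT$ and $\gr^{\mc}_r\ft$ for the graded pieces of the minimal congruent filtration over $F$. With the notation of \S\ref{motiv}, Lang's theorem gives
\begin{equation}\label{grmc}
\gr^{\mc}_rT=(A^r/A^{r+})(\kappa),\qquad\gr_r^{\mc}\ft=\Lie(A^r/A^{r+}).
\end{equation}
These two groups have the same order. We will find a morphism of tori that is inseparable on one of the groups $A^r/A^{r+}$, and then encode it in a semisimple group.

\subsection{A norm one torus}
Let $F_1/F$ be a finite separable extension with uniformizer $\pi_1$. In characteristic zero, we require its absolute ramification index to be at least $2p+1$. Adjoin to $F_1$ roots of
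\[
y_1^p-y_1=\pi_1^{-(p+1)},\qquad y_2^p-y_2=\pi_1^{-(2p+1)}.
\]
These equations define cyclic extensions of degree $p$ with breaks $p+1$ and $2p+1$ \cite[Ch.~III, \S2]{FV02}. Their compositum $L/F_1$ is totally ramified with group $\Theta=\langle\sigma\rangle\times\langle\tau\rangle\cong(\bZ/p)^2$. Its lower breaks are $p+1$ and $p^2+p+1$, and we let $\tau$ generate the last ramification group. Let $T_1$ be the norm one torus of $L/F_1$, with N\'eron model $\cT_1$. Consider
\[
f_1\colon(\Res_{L/F_1}\Gm)^2\to T_1,\qquad(u,v)\mapsto\frac{\sigma u}{u}\cdot\frac{\tau v}{v}.
\]
On the Lie algebras of the N\'eron models, its image is $I\cO_L$, where $I=(\sigma-1,\tau-1)$ is the augmentation ideal of $\bZ[\Theta]$.

\begin{lem}\label{length}
The $\cO_{F_1}$-module $\Lie\cT_1/I\cO_L$ has length $p-1$.
\end{lem}

\begin{proof}
Let $\cO_L^0$ be the kernel of $\Tr_{L/F_1}$ on $\cO_L$, and put $h=\len(\cO_{F_1}/\Tr_{L/F_1}\cO_L)$. For a torus $T'$ split by $L$, with N\'eron model $\cT'$, the theorem of Chai, Yu and de Shalit \cite{CY01} says that
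\[
\frac1{e(L/F_1)}\len_{\cO_L}\frac{X_*(T')\otimes\cO_L}{\Lie\cT'\otimes\cO_L}
\]
is half the Artin conductor of $X_*(T')\otimes\mathbb Q$. In particular, this number is additive for the sequence $1\to T_1\to\Res_{L/F_1}\Gm\to\Gm\to1$. The sequence of cocharacter lattices is exact. So additivity says that $\det\cO_L=\det\Lie\cT_1\otimes\cO_{F_1}$, as lattices in $\det L$. We also have $\det\cO_L=\det\cO_L^0\otimes\Tr_{L/F_1}\cO_L$. Therefore
\begin{equation}\label{CY}
\len(\cO_L^0/\Lie\cT_1)=h.
\end{equation}

Put $M=L^\sigma$ and $J=\Tr_{L/M}\cO_L$. The extension $L/M$ has break $p+1$. So $J=\fp_M^m$ with $m=\lfloor(p-1)(p+2)/p\rfloor=p$ \cite[Ch.~V, \S3]{Se79}; that is, $J=\pi_1\cO_M$. Let $Q$ be the kernel of $\Tr_{L/M}$ on $\cO_L$. By the normal basis theorem, the Herbrand quotients of $\cO_L$ for $\langle\sigma\rangle$ and of $J$ for $\langle\tau\rangle$ are trivial. So $Q/(\sigma-1)\cO_L=\hat H^{-1}(\langle\sigma\rangle,\cO_L)$ has length $p$. It is a module over $\hat H^0(\langle\sigma\rangle,\cO_L)=\cO_M/J$, so it is killed by $\pi_1$.

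We have $(\tau-1)\cO_L\subset\fp_L^{p^2+p+2}\subset\pi_1\cO_L$. Hence
\[
Q\cap(\tau-1)\cO_L\subset\pi_1Q\subset(\sigma-1)\cO_L,
\]
and so $Q\cap I\cO_L=(\sigma-1)\cO_L$. The map $\Tr_{L/M}$ thus induces an exact sequence
\[
0\to Q/(\sigma-1)\cO_L\to\cO_L^0/I\cO_L\to\hat H^{-1}(\langle\tau\rangle,J)\to0 .
\]
The last term has the same length as $\hat H^0(\langle\tau\rangle,J)=\pi_1\cO_{F_1}/\Tr_{L/F_1}\cO_L$, namely $h-1$. So $\cO_L^0/I\cO_L$ has length $p+h-1$. Comparing with \eqref{CY} gives the result.
\end{proof}

\begin{prop}\label{torusex}
There are an induced $F$-torus $R$, a morphism of $F$-tori $f\colon R\to T$ and $r\in(0,1)$ such that
\[
\#\coker(\gr^{\mc}_rf)<\#\coker(\gr^{\mc}_rdf).
\]
\end{prop}

\begin{proof}
We start with $f=\Res_{F_1/F}f_1\colon R\to T$.

We first show that every $K$-morphism from an induced torus to $T_K$ factors through $f$. By adjunction, it is enough to prove this for $f_1$ over $F_1K$. This amounts to the surjectivity of $\bZ[\Theta]^2\to I=X_*(T_1)$ on $H$-invariants, for every subgroup $H\subset\Theta$. An element of $I^H$ has the form $N_H\theta$, where $N_H=\sum_{\gamma\in H}\gamma$, and then $\theta\in I$. We lift $\theta$ and multiply the lift by $N_H$.

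Let $B$ and $A$ be the special fibers of the connected N\'eron models of $R$ and $T$, with their subgroups $B^r$ and $A^r$. The factorization gives $A^r=f(B^r)$ for $0<r<1$. With Fact \ref{norm}, it also gives $A=f(B)$. The maximal torus of $B$ comes from $(\Res_{F_1/F}\Gm)^2$, because $L/F_1$ is totally ramified, and $f$ kills this subtorus. Hence $A=f(B^{0+})$. The filtration $B^r$ has finitely many jumps, and it is trivial for $r$ close to $1$.

The maps $\phi_r\colon B^r/B^{r+}\to A^r/A^{r+}$ are surjective. Suppose that they are all surjective on Lie algebras. Then so is $B\to A$. By Nakayama's lemma, $\cO_L^2\to\Lie\cT_1$ is surjective, contrary to Lemma \ref{length}. So $\Lie\phi_r$ is not surjective for some $r\in(0,1)$.

Let $F'/F$ be unramified, with residue field $\kappa'$. By Lang's theorem, the cokernel of $\phi_r$ on $\kappa'$-points has order at most the number of geometric components of $\ker\phi_r$. The cokernel of $\Lie\phi_r\otimes\kappa'$ has order at least $\#\kappa'$. By \eqref{grmc}, the desired inequality holds over $F'$ when $[F':F]$ is large. Finally, we replace $f$ by $\Res_{F'/F}f_{F'}$. Over $K$ this is a product of copies of $f$, so its graded pieces over $F$ are those of $f$ over $F'$.
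\end{proof}

\begin{cor}
The minimal congruent filtration on tori has no functorial Moy--Prasad isomorphism, and it does not satisfy tame descent.
\end{cor}

\begin{proof}
A functorial isomorphism would identify the two cokernels of Proposition \ref{torusex}. For the torus constructed there, the minimal congruent filtration is left continuous on $(0,1)$, since $A^r=f(B^r)$. If it satisfied tame descent, it would agree on $(0,1)$ with the filtration of Theorem \ref{mainA}. Then $\ell$ would identify the two cokernels.
\end{proof}

\subsection{Proof of Theorem \ref{mainB}}\label{proofB}
Take $f\colon R=\Res_{D/F}\Gm\to T$ and $r$ as in the proof of Proposition \ref{torusex}; note that $f$ is surjective. Put $D_r=\{z\in D\mid\omega(z)\ge r\}$ and $\mathfrak a=D_r/D_{r+}$. The group $\mathfrak a$ is the graded piece of both $R$ and $\Lie R$, and it is killed by $p$.

We first replace $f$ by an isogeny. Choose a morphism of tori $f'\colon R\to T'$ such that $(f,f')$ is an isogeny, and put $\beta=(f,f'^{\,p})\colon R\to T\times T'$. The second component induces zero on both graded pieces. Since $\gr_r^{\mc}T'$ and $\gr_r^{\mc}\ft'$ have the same order, we get
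\begin{equation}\label{ineq}
\#\coker(\gr^{\mc}_r\beta)<\#\coker(\gr^{\mc}_rd\beta).
\end{equation}

Choose $n\ge3$ that kills $\ker\beta$. Then $\ker\beta$ is a subgroup scheme of the center $R[n]$ of $H=\Res_{D/F}\SL_n$. Put
\[
G=H/\ker\beta .
\]
This group is semisimple and quasi-split. Let $x$ be the point of its building fixed by $\SL_n(\cO_D)$. This parahoric subgroup of $H(F)$ maps into $G(F)_{x,0}$. The coordinates $(t_1/t_{n-1},\dots,t_{n-2}/t_{n-1},t_{n-1})$ identify the diagonal torus $T_H$ with $R^{n-2}\times R$, and the center with $1\times R[n]$. So the image of $T_H$ in $G$ is
\[
T_G=R^{n-2}\times(T\times T'),
\]
and the map $T_H\to T_G$ is $\mathrm{id}\times\beta$.

Put $W=G(F)^{\mc}_{x,r}/G(F)^{\mc}_{x,r+}$. By the big cell decomposition \cite[\S8]{Yu15}, $W$ is the direct sum of $\gr^{\mc}_rT_G$ and of one copy of $\mathfrak a$ for each off-diagonal entry. The corresponding quotient for $H$ is $\mathfrak{sl}_n(\mathfrak a)$. We obtain an exact sequence of $\SL_n(\cO_D)$-modules
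\[
\mathfrak{sl}_n(\mathfrak a)\longrightarrow W\longrightarrow\coker(\gr^{\mc}_r\beta)\longrightarrow0 .
\]

We compute the coinvariants. The group $\SL_n(\cO_D)$ is generated by elementary matrices $u$. Each root is a morphism of tori $T_G\to R$, so it maps $T_G(F)^{\mc}_r$ into $1+D_r$. Hence, for $t\in T_G(F)_r^{\mc}$, the commutator $[u,t]$ is an elementary matrix with entry in $D_r$. So the action on the cokernel is trivial. Next, for $u=1+E_{ij}$, $z\in\mathfrak a$ and distinct indices $i,j,l$, we have
\[
(\Ad u-1)(zE_{jl})=zE_{il},\qquad(\Ad u-1)(zE_{ji})=z(E_{ii}-E_{jj})-zE_{ij}.
\]
So $\mathfrak{sl}_n(\mathfrak a)$ has no nonzero coinvariants. The group of coinvariants of $W$ is therefore $\coker(\gr^{\mc}_r\beta)$.

The same computation applies to $W'=\fg(F)^{\mc}_{x,r}/\fg(F)^{\mc}_{x,r+}$, using the differentials of the roots. Its group of coinvariants is $\coker(\gr^{\mc}_rd\beta)$. By \eqref{ineq}, $W$ and $W'$ are not isomorphic as $\SL_n(\cO_D)$-modules. Hence they are not isomorphic as $G(F)_{x,0}$-modules. \qed

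\end{document}
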